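\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=\rm{(\roman*)}}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\wt}{wt}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\on}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{qu}{Question}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{notation}{Notation}

\title{Growth of the Grigorchuk--Erschler group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Grigorchuk--Erschler group was the first automaton group shown to have intermediate growth faster than $\exp(n^\alpha)$ for every $\alpha<1$. In 2004 Erschler placed its growth between $\exp(n/\log^{2+\eps}n)$ and $\exp(n/\log^{1-\eps}n)$, and it has remained open whether either exponent is sharp. Here we show that the lower bound is not: the exponent $2$ can be replaced by $3/2$. The same holds for Grigorchuk's overgroup and for all non-torsion \v{S}uni\'c groups on the binary tree except the infinite dihedral group. This contrasts with the first Grigorchuk group, where the known random walk bound gives the correct growth exponent. We do not prove a matching upper bound.
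\end{abstract}

\maketitle

\section{Introduction}

The growth function $\gamma_G(n)$ of a finitely generated group $G$ counts the elements of word length at most $n$. Grigorchuk \cite{Gri} found the first groups for which it is neither polynomial nor exponential. Working out how fast these groups grow has taken much longer, and lower bounds have been the main obstacle. For the first Grigorchuk group, the exponent in Bartholdi's upper bound $\exp(n^{0.767\ldots})$ \cite{Bar} was shown to be optimal only twenty years later, by Erschler and Zheng \cite{EZ}, using random walks with non-trivial Poisson boundary.

That method originates in Erschler's study \cite{Ers} of the non-torsion group
\[
G=\langle a,b,c,d\rangle,\qquad b=(a,b),\quad c=(a,d),\quad d=(1,c),
\]
where $a$ exchanges the two halves of the binary rooted tree. It is now called the Grigorchuk--Erschler group. She proved that, for every $\eps>0$ and all large $n$,\footnote{The introduction of the arXiv version of \cite{EZ} quotes the lower bound with exponent $1+\eps$. The exponent proved in \cite{Ers} is $2+\eps$.}
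\[
\exp\Big(\frac{n}{\log^{2+\eps}n}\Big)\le\gamma_G(n)\le\exp\Big(\frac{n}{\log^{1-\eps}n}\Big).
\]
Samarakoon deduced the same lower bound for Grigorchuk's overgroup \cite{Sam1} and, recently, for a family generalizing it \cite{Sam2}, together with the upper bound $\exp(Cn\log\log n/\log n)$. To our knowledge, neither of the exponents $2$ and $1$ has been improved for any of these groups.

The exponent $2$ comes from the tail that a symmetric random walk on $\ZZ$ needs in order to be transient. In view of \cite{EZ}, one might expect it to be the true value. We show that it is not. All the groups just mentioned belong to a family introduced by \v{S}uni\'c \cite{Sun}, recalled in Section \ref{sec:prelim}.

\begin{thm}\label{thm:main}
Let $G$ be a non-torsion \v{S}uni\'c group acting on the binary tree, other than the infinite dihedral group. For every $\eps>0$ and all sufficiently large $n$,
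\[
\gamma_G(n)\ge\exp\Big(\frac{n}{\log^{3/2+\eps}n}\Big).
\]
\end{thm}

\begin{cor}
If $G$ is the Grigorchuk--Erschler group or Grigorchuk's overgroup, and $\gamma_G(n)=\exp(n/\log^{\alpha(n)}n)$, then all limit points of $\alpha(n)$ lie in $[1,3/2]$.
\end{cor}

This settles whether Erschler's lower bound is sharp, but it falls short of determining the growth.

\begin{qu}
Does $\alpha(n)$ tend to $3/2$?
\end{qu}

Our approach starts from Erschler's. An element of $G$ has finitely many singular points, which we call lamps. One can store a bit in each lamp and keep the lamps apart with long random powers of $ab$. Protecting them in this way over $k$ dyadic scales costs about $k^2$ letters per bit, and $k=\log n$ gives the exponent $2$. We protect them over only $\sqrt{\log n}$ scales at a time. After that the information is copied into new lamps, at a cost of $(\log n)^{1+o(1)}$ letters per bit, and the old lamps are left to collide. Doing this $\sqrt{\log n}$ times gives the exponent $3/2$.

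The difficulty is that the copying must lose almost nothing, while creating fewer lamps than the collisions destroy. We achieve this by reading each element on a sparse random set, predicting the rest, and correcting the prediction with a random hash. The prediction uses an entropy inequality of the kind found in \cite{Mon}, and the hashing follows the principle of Slepian and Wolf \cite{SW}. The algebraic input consists of results of Francoeur and Garrido \cite{FG} and the standard double commutator identity for branch groups.

Section \ref{sec:prelim} describes the groups in $2$-adic coordinates, and Section \ref{sec:words} finds short words for certain elements of level stabilizers. Section \ref{sec:codes} reduces Theorem \ref{thm:main} to one inductive step, Proposition \ref{prop:step}. The copying is carried out in Section \ref{sec:packets} and the step is completed in Section \ref{sec:products}.

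\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Conventions.} Groups act on the left and $[g,h]=g^{-1}h^{-1}gh$. Logarithms and entropies are in base $2$. We write $\nu$ for the valuation on the $2$-adic integers $\ZZ_2$, whose digits are numbered from $0$. A class modulo $2^j$ is identified with its representative in $\{0,\dots,2^j-1\}$.

\subsection{\v{S}uni\'c groups}
Let $\mathsf V$ be a finite elementary abelian $2$-group, $\rho$ an automorphism of $\mathsf V$ and $\omega\colon\mathsf V\to\langle a\rangle$ a surjective homomorphism. Let $y\in\mathsf V$ act on the binary tree by $y=(\omega(y),\rho(y))$, and assume that this action is faithful. The corresponding \emph{\v{S}uni\'c group} is $G=\langle a,\mathsf V\rangle$. It is non-torsion exactly when $\mathsf V$ contains an element $b=(a,b)$ \cite[Corollary 2.13]{FG}. From now on $G$ is as in Theorem \ref{thm:main}, so $b$ exists and $|\mathsf V|\ge4$.

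Identify $\ZZ_2$ with the boundary of the tree recursively: $2x$ is coded by $\mathbf 1$ followed by the code of $x$, and $1-2x$ by $\mathbf 0$ followed by the code of $x$. Level $j$ becomes $\ZZ/2^j$, and $G$ acts by isometries. Then $a(x)=1-x$, and $y\in\mathsf V$ acts as
\[
T_\beta(x)=\beta(\nu(x))\,x,\qquad T_\beta(0)=0,
\]
where $\beta\colon\ZZ\to\{\pm1\}$ takes the value $-1$ at $j$ exactly when $\omega(\rho^jy)=a$. Indeed, these maps satisfy the defining recursion. The sequences $\beta$ form a finite shift-invariant group $\cB$. It contains the constant $-1$ and a non-constant sequence, and we let $p$ be a common period. In particular $b(x)=-x$, and $\tau=ab$ is $x\mapsto x+1$. We measure word length $|g|$ in the generators $\tau^{\pm1}$ and $T_\beta$; the choice does not affect Theorem \ref{thm:main}.

The group $G$ is a branch group \cite[Theorem 1]{Sun}, so it is not soluble. Let $\St(j)\le G$ be the kernel of the action on $\ZZ/2^j$.

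\begin{thm}[Theorems 1.2 and 1.3 of \cite{FG}]\label{thm:csp}
Every non-trivial normal subgroup of $G$ has finite index, and every subgroup of finite index contains $\St(j)$ for some $j$.
\end{thm}

\subsection{Lamps and drift}
Near $\eta\in\ZZ$, an element $g\in G$ has the form $x\mapsto g(\eta)+T_\beta(x-\eta)$ for a unique $\beta\in\cB$. Let $\Phi_g(\eta)$ be the image of $\beta$ in $\cB/\{\pm1\}$. We call $\eta$ a \emph{lamp} of $g$ if $\Phi_g(\eta)\ne1$, and write $S(g)$ for the finite set of lamps. This is the configuration of germs used in \cite{Ers}.

Near a point of $\ZZ_2\setminus\ZZ$ we have $g(x)=\theta_g(x)(x+u_g(x))$, where the \emph{sign} $\theta_g\in\{\pm1\}$ and the \emph{drift} $u_g\in\ZZ$ are locally constant. The chain rule gives
\begin{equation}\label{eq:cocycle}
\Phi_{gh}(\eta)=\Phi_g(h\eta)\,\Phi_h(\eta),\qquad u_{gh}(x)=u_h(x)+\theta_h(x)\,u_g(hx).
\end{equation}
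Put $\|g\|=\max|u_g|$. This is subadditive and invariant under inversion. If $z\in\ZZ$ and $x\notin\ZZ$ is close enough to $z$, then $|g(z)|=|z+u_g(x)|$ by continuity. So estimates for the drift also bound how far integers move.

\begin{lem}\label{lem:affine}
Let $g\in G$ and $2^j>2\|g\|$.
\begin{enumerate}
\item All lamps of $g$ lie in $[-\|g\|,\|g\|]$.
\item The drift $u_g$ is constant on each class modulo $2^j$ without lamps.
\item If $z,y\in\ZZ$ and $|z|<2^{j-1}$, then $g(z+2^jy)=g(z)\pm2^jy$.
\item Each value of $u_g$ is taken at all non-integer points of some class modulo $2^{j+p}$.
\end{enumerate}
\end{lem}
\begin{proof}
Both signs occur arbitrarily near a lamp $\eta$, so $\eta+u=-(\eta+u')$ for two values $u,u'$ of $u_g$. This proves (i), and shows that a class modulo $2^j$ has at most one lamp.

Let $\beta_\eta\in\cB$ represent $\Phi_g(\eta)$. Since $G$ acts by isometries, induction on $|g|$ gives
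\[
\theta_g(x)=\pm\prod_{\eta\in S(g)}\beta_\eta(\nu(x-\eta)),
\]
with a sign independent of $x$. Thus $\theta_g$ is constant on a class without lamps. On a class with a lamp $\eta$, it is a $p$-periodic function of $\nu(x-\eta)$. Two points of one class with the same sign have drifts congruent modulo $2^j$, hence equal. This gives (ii) and (iv). In (iii), the only possible lamp in the class of $z$ is $z$ itself, so every affine piece of $g$ on this class sends $z$ to $g(z)$.
\end{proof}

\begin{lem}\label{lem:parity}
There is $c_0$ such that, for all $j$, the action of $g\in G$ on $\ZZ/2^{j+c_0}$ determines the product of $\Phi_g$ over each class modulo $2^j$.
\end{lem}
\begin{proof}
The map $g\mapsto\prod_\eta\Phi_g(\eta)$ is a homomorphism to a finite group, so it is trivial on some $\St(c_0)$ by Theorem \ref{thm:csp}. On a class $v$ modulo $2^j$ we have $g(v+2^jx)=v'+2^jg'(x)$ with $g'\in G$, as one checks on generators. The lamps of $g'$ correspond to those of $g$ in this class, with their sequences shifted by $j$. The action of $g'$ on $\ZZ/2^{c_0}$ is determined by that of $g$ on $\ZZ/2^{j+c_0}$.
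\end{proof}

\section{Short words in level stabilizers}\label{sec:words}

The \emph{weight} $\wt(w)$ of a word $w$ is its number of letters $T_\beta$. Call $w$ \emph{balanced} if both of the following hold.
\begin{itemize}
\item For every $j\in\ZZ$, replacing each $T_\beta$ by $1$ if $\beta(j)=1$, and by $b$ otherwise, gives the identity of the dihedral group $\langle\tau,b\rangle$.
\item For every non-constant $\beta$, the total number of letters $T_\beta$ and $T_{-\beta}$ is even.
\end{itemize}
These conditions define the kernel of a homomorphism from the free group to a metabelian group. So the elements represented by balanced words form a normal subgroup $K$ containing $G''$. As $G$ is not soluble, $K'\neq1$. By Theorem \ref{thm:csp} we can fix $c\ge c_0$ with $\St(c)\le K'$. Then
\[
\sigma:=\tau^{2^c}\in K'.
\]
The elements without lamps form a subgroup of infinite index, since the conjugates $\tau^iT_\beta\tau^{-i}$ have different lamps when $\beta$ is non-constant. We can therefore also fix $g_0\in K'$ with $S(g_0)\neq\emptyset$.

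For odd $u>0$, conjugation by $x\mapsto ux$ fixes every $T_\beta$ and sends $\tau$ to $\tau^u$; this is the embedding of \cite[Proposition 4.3]{FG}. Applying it to a balanced word for $\sigma$ shows that
\begin{equation}\label{eq:odd}
\sigma^u\text{ has a balanced word of length }O(u)\text{ and weight }O(1).
\end{equation}

\begin{notation}
For $g\in G$ and $A\subseteq\ZZ/2^j$, let $g\on A$ be the map that sends $v+2^jx$ to $v+2^jg(x)$ for $v\in A$ and fixes all other points. A \emph{subcube} of $\ZZ/2^j$ is a subset obtained by prescribing some digits and leaving the others free.
\end{notation}

\begin{lem}\label{lem:cube}
Let $w$ be a balanced word for $g$, and let $C\subseteq\ZZ/2^j$ be a subcube whose free digits are among the first $i$. Then $g\on C$ has a balanced word of length at most $2^j(|w|+2)+i2^i\wt(w)$.
\end{lem}
\begin{proof}
Use $T_\beta=bT_{-\beta}$ and $b\tau=\tau^{-1}b$ to move factors $b$ to the end of $w$, until all letters $T_\beta$ have $\beta(-1)=1$. By balance no $b$ is left over and the exponent sum of $\tau$ is zero. The word stays balanced, and its length and weight do not increase.

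Put $\beta^+(n)=\beta(n-1)$. Then $T_{\beta^+}(2x)=2T_\beta(x)$, and $T_{\beta^+}$ fixes the odd points. So the substitution $\tau\mapsto\tau^2$, $T_\beta\mapsto T_{\beta^+}$ gives a balanced word for $g\on{\{0\}}$, where $\{0\}\subset\ZZ/2$. Conjugating by $\tau$ gives one for $g\on{\{1\}}$. Both have length at most $2|w|+2$ and weight at most $\wt(w)$.

Next substitute $\tau^2$ for $\tau$, and replace the successive occurrences of each $T_\beta$ alternately by $T_{\beta^+}\tau T_{\beta^+}\tau^{-1}$ and $\tau T_{\beta^+}\tau^{-1}T_{\beta^+}$. This gives a word for $g\on{\ZZ/2}$ of length at most $2|w|+2\wt(w)$ and weight at most $2\wt(w)$. It is balanced: the two replacements have mutually inverse translations as dihedral images, and they occur equally often.

Apply these operations to the digits $j-1,\dots,0$ in turn. The prescribed digits add at most $2^{j+1}$ to the length $2^j|w|$, and each free digit adds at most $2^i\wt(w)$.
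\end{proof}

\begin{lem}\label{lem:mask}
Fix $g\in K'$. Let $A\subseteq\ZZ/2^j$ and $C\subseteq\ZZ/2^{j'}$ with $j'>j+c$. Let $C\cap A$ be the set of elements of $C$ that reduce into $A$, and $C_e$ the set of those whose digit $j+c$ equals $e$. Then $g\on{C\cap A}$ is a product of boundedly many elements $\sigma\on A^{\pm1}$, $y\on{C_0}$ and $y\on{C_1}$, with $y$ in a finite subset of $K$ depending only on $g$.
\end{lem}
\begin{proof}
It suffices to treat $g=[y,z]$ with $y,z\in K$. On the classes in $A$, the element $\sigma\on A$ changes digit $j+c$, so it moves $C_e$ off itself. On the other classes it is trivial. Hence $[[\sigma\on A,y\on{C_e}],z\on{C_e}]=[y,z]\on{C_e\cap A}$. Multiply these for $e=0,1$.
\end{proof}

\begin{lem}\label{lem:pattern}
There is a constant $\kappa$ such that, if membership in $A\subseteq\ZZ/2^j$ depends only on the digits $i,\dots,j-1$, where $i<j$, then
\[
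|\sigma\on A|\le(j+1)\,2^{\,j+\kappa\sqrt{j-i}}.
\]
\end{lem}
\begin{proof}
Let $2^jf(j)$ be the least length within which every $\sigma\on A$, $A\subseteq\ZZ/2^j$, has a balanced word. Splitting $A$ into singletons gives $f(j)=O(2^j)$.

Let $k>c$. Split a subset of $\ZZ/2^{j+k}$ into $2^k$ parts according to its last $k$ digits. Each part has the form $C\cap A$, where $C$ is a subcube with free digits $0,\dots,j-1$ and $A\subseteq\ZZ/2^j$. Lemmas \ref{lem:mask} and \ref{lem:cube} give
\[
f(j+k)=O(f(j)+2^k+j).
\]
To reach level $n\geq1$, take $k=\lceil\sqrt n\rceil+c+1$, start below level $k$, and apply this at most $\sqrt n$ times. This gives $f(n)\le2^{O(\sqrt n)}$. Now take $n=j-i$ and add $i$ free digits by Lemma \ref{lem:cube}.
\end{proof}

\section{Codes}\label{sec:codes}

\begin{notation}
Fix $\eps\in(0,1)$ and let $m$ be a large integer. Implicit constants and terms $o(1)$, as $m\to\infty$, depend only on $G$ and $\eps$. Let $\ell$ be the least power of two that is at least $\log m$, and put
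\[
L=\ell^{11},\quad Q=\ell^{18},\quad B=2^{13},\quad k=\lceil\sqrt m\rceil,\quad M=B^k.
\]
\end{notation}

\begin{defn}
Let $N\ge m^5$ be a power of two. An \emph{$N$-code} is a non-empty set $\cX\subset G$ whose elements act differently on $\ZZ/N$, such that $\log|\cX|\le m^{-\eps}N$ and
\[
|S(g)|\le N/\ell^2,\qquad\|g\|\le m\ell N\qquad\text{for all }g\in\cX.
\]
Its \emph{rate} is $\log|\cX|/N$ and its \emph{cost} is $\max_{g\in\cX}|g|/N$.
\end{defn}

We state the inductive step and deduce the theorem from it. The proof of the step occupies the last two sections.

\begin{prop}\label{prop:step}
Given an $N$-code with $N\le2^m$, there is an $LMN$-code whose rate is smaller by at most $m^{-2}$ and whose cost is larger by at most $m^{1+o(1)}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $m=\lceil\log n\rceil$. Choose powers of two $N\in[m^5,2m^5)$ and $2^j\in(m^{-\eps}N/2,m^{-\eps}N]$. The elements $\sigma\on A$, for $A\subseteq\ZZ/2^j$, have no lamps and have drift at most $2^{j+c}$. They act differently on $\ZZ/2^{j+c+1}$. So they form an $N$-code of rate at least $m^{-\eps}/2$, and of cost at most $m^{o(1)}$ by Lemma \ref{lem:pattern}.

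After at most $k$ applications of Proposition \ref{prop:step} we reach an $N^*$-code with $N^*>2^m$. Its rate is at least $m^{-\eps}/3$ and its cost is at most $m^{3/2+\eps}$. Put $n^*=m^{3/2+\eps}N^*\geq n$. By submultiplicativity,
\[
\frac{2n^*}{n}\log\gamma_G(n)\ge\log\gamma_G(n^*)\ge\frac{m^{-\eps}N^*}{3}.
\]
Thus $\log\gamma_G(n)\ge n/(6m^{3/2+2\eps})$, and $\eps$ is arbitrary.
\end{proof}

\section{Packets}\label{sec:packets}

Fix an $N$-code $\cX$ with $N=2^d\le2^m$. Call a quantity \emph{short} if it is at most $m^{1+o(1)}N$. Let $X_1,\dots,X_L$ be independent uniform elements of $\cX$. We combine them into one element, adding only a few lamps from which they can nearly be recovered. All auxiliary random choices are independent of each other and of the $X_s$. Together they form the \emph{seed}.

\subsection{The construction}
Put $d_0=d-\lceil4\log m\rceil$ and $2^{d_1}=\ell^2N$. The classes modulo $2^{d_0}$, $2^d$ and $2^{d_1}$ are called \emph{windows}, \emph{cells} and \emph{subcells}. A window contains at most $2m^4$ cells, and a cell contains $\ell^2$ subcells.

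\medskip\noindent\textbf{Masks.}
Define $0=i_0<i_1<\dots<i_q=d$ as follows. If $d-i_{r-1}\le\ell$, let $i_r=d$. Otherwise let $d-i_r=\lceil\kappa\sqrt{d-i_{r-1}}\rceil$. Then $q=O(\log\ell)$.

For each $s\le L$, each $r\le q$ and each sign, select every string of digits in positions $i_{r-1},\dots,i_r-1$ independently with probability $1/L$. The \emph{mask} $Z^\pm_{s,r}\subseteq\ZZ/2^{i_r}$ consists of the residues showing a selected string in those positions. By Lemma \ref{lem:pattern}, $\sigma\on{Z^\pm_{s,r}}$ has short length.

\medskip\noindent\textbf{Hashes.}
Put $e=\lceil16/\eps\rceil$. Choose $W\in[4Lm\ell N,8Lm\ell N]$ of the form $2^{d_1+2c+1}u$ with $u$ odd. For $0\le j<2e$ put $W_j=(2L+1)^jW$. For each $s$ and $j$, choose uniformly a function $f_{s,j}$ from subcells to $\{0,1\}$ that depends only on the digits $d_0,\dots,d_1-1$.

Let $C\subset\ZZ/2^{d_1+c+1}$ be the subcube where digit $d_1+c$ is $0$. The commutator
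\[
\big[\,\sigma\on{f_{s,j}^{-1}(1)},\ \sigma^{(2L+1)^ju}\on C\,\big]
\]
moves each point $x$ by $\pm W_jf_{s,j}(x)$. It has no lamps and preserves all subcells. Its length is short by \eqref{eq:odd} and Lemmas \ref{lem:cube} and \ref{lem:pattern}. Let $F_s$ be the product of these commutators over $j$.

Choose $U_s$ uniformly in $\{0,\dots,N-1\}$ and put
\[
P=(F_LX_L\tau^{U_L})\cdots(F_1X_1\tau^{U_1}).
\]
By a \emph{prefix} of $P$ we mean a product of the factors applied first. Let $P_s^-$ be the prefix that stops just before $X_s$, and let $P_s^+=X_sP_s^-$. All prefixes $P'$ satisfy $\|P'\|\le R_0$, where $R_0=L\big((m\ell+1)N+\sum_jW_j\big)$ is short. Let $D$ be least with $2^D>4R_0$, and put $2^{D_1}=4Q\,2^D$.

\medskip\noindent\textbf{Queries.}
A \emph{query} is a pair $(P',E)$ consisting of a prefix and a set $E\subseteq\{0,\dots,2^{d_1}-1\}$ of subcells. Its \emph{answer} is the set of integers $P'^{-1}(E)$, which lies in $(-2^{D-1},2^{D-1})$. We use the following queries:
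\begin{itemize}
\item $(P_s^\pm,E)$, where $E$ consists of the subcells in $Z^\pm_{s,r}$ with a prescribed value of digit $i$, for all $s$, $r$, both signs, all $d_0\le i<d_1$ and both values;
\item one final query $(P,E)$, where $E$ consists of all subcells.
\end{itemize}
Since $q(d_1-d_0)=O(\ell\log\ell)$, there are at most $L\ell^2$ queries. The expected total size of their sets $E$ is at most $\ell^4N$.

\medskip\noindent\textbf{Probes.}
Take $\ell^2$ copies of every query, and give the copies distinct \emph{slots} $y\in\{1,\dots,Q\}$ uniformly at random. The \emph{probe} of a copy of $(P',E)$ with slot $y$ is $g_0\on{E+2^Dy}$, where $E+2^Dy$ is regarded as a subset of $\ZZ/2^{D_1}$. This set is a subcube with free digits below $d_1$, intersected with at most one mask. So the probe has short length, by Lemmas \ref{lem:mask} and \ref{lem:cube}.

The \emph{packet} $\Pi$ is obtained from $P$ by inserting each probe immediately after its prefix. For integers $|z|<2^{D-1}$ and $0\le y\le Q$, the \emph{track} $(z,y)$ is the set of points congruent to $z\pm2^Dy$ modulo $2^{D_1}$. Different tracks are disjoint. Put $t=LN/\ell^2$.

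\begin{lem}\label{lem:packet}
The packet $\Pi$ agrees with $P$ modulo $2^{D_1}$, and $|\Pi|$ exceeds $\sum_s|X_s|$ by at most a short quantity. Moreover:
\begin{enumerate}
\item $\|\Pi\|\le R$ for a deterministic power of two $R\geq 2^{D_1}$ with $R=O(2^{D_1})$;
\item for $y\ge1$, the track $(z,y)$ contains a lamp of $\Pi$ if and only if $y$ is a slot of a query whose answer contains $z$;
\item each class modulo $2^D$ contains at most $Q/\ell^2$ lamps of $\Pi$;
\item $t_0:=\EE|S(\Pi)|\le(1+O(\ell^{-3}))\,t$.
\end{enumerate}
\end{lem}
\begin{proof}
There are at most $\ell^{15}$ probes, each of short length and in $\St(D_1)$. This gives the first assertions.

By Lemma \ref{lem:affine}(iii), the class $v+2^Dy$ in the support of a probe pulls back into the track $(P'^{-1}(v),y)$. As the slots are distinct, the trajectory of a point meets the support of at most one probe. A probe has drift $O(2^{D_1})$, so (i) follows from \eqref{eq:cocycle}.

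The lamps of the $X_s$ pull back into tracks $(z,0)$. These meet no probe, so $\Phi_\Pi=\Phi_P$ on them. The element $P$ has at most $t$ lamps, and at most one in each class modulo $2^D$. Each probe adds exactly $|S(g_0)|$ lamps to the track $(z,y)$ for each $z$ in its answer. This gives (ii) and (iii). The probes add $O(\ell^6N)=O(\ell^{-3}t)$ lamps in expectation, which gives (iv).
\end{proof}

\subsection{Recovering a packet from its answers}
The \emph{path} of a cell $V$ is the sequence of cells $P_1^+(V),\dots,P_L^+(V)$. Given the seed, the paths of all cells determine every $X_s$ modulo $N$, and hence determine every $X_s$.

\begin{lem}\label{lem:decode}
There is a rule that guesses the path of each cell from the seed, the actions of the $X_s$ on windows, and the answers to the queries. For each cell, the guess is wrong with probability at most $2m^{-7}$.
\end{lem}
\begin{proof}
\emph{Step 1: partial information.}
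For $v\in Z^\pm_{s,r}$, the answers give the integer $z=(P_s^\pm)^{-1}(v)$ together with the digits $d_0,\dots,d_1-1$ of $v$. The lower digits of $v$ are those of $P_s^\pm(z)$, which are known from the actions on windows. Match the lists for the two signs according to the subcell of $z$. We learn which subcells $v\in Z^-_{s,r}$ have $X_s(v)\in Z^+_{s,r}$, and we learn the subcell $X_s(v)$ for each of them.

Let $O_{s,r}$ consist of this information and the two masks. It is a function of $X_s$ and these masks only.

\emph{Step 2: prediction.}
Fix $s$ and drop it from the notation. Write $X|V$ for the action of $X$ on the subcells of a class $V$. Let $h_r$ be the average, over classes $V$ modulo $2^{i_r}$, of the entropy $H(X|V\mid O_1,\dots,O_r)$. Thus $h_0\le m^{-\eps}N$.

Let $V_1,\dots,V_n$, with $n=2^{i_r-i_{r-1}}$, be the classes modulo $2^{i_r}$ inside one class modulo $2^{i_{r-1}}$. Put $\xi_i=X|V_i$. Let $I$ be the set of $i$ with $V_i\in Z^-_r$ and $X(V_i)\in Z^+_r$. The $V_i$ show distinct strings in positions $i_{r-1},\dots,i_r-1$, and so do their images. Hence $I$ contains each index independently with probability $L^{-2}$, and $I$ is independent of $X$ and the earlier masks.

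Condition throughout on $O_1,\dots,O_{r-1}$. The chain rule gives
\[
H(\xi_1,\dots,\xi_n)\ge H(\xi_I\mid I)\ge L^{-2}\sum_iH\big(\xi_i\mid I\setminus\{i\},\xi_{I\setminus\{i\}}\big)\ge L^{-2}\sum_iH(\xi_i\mid O_r).
\]
So $h_r\le L^2h_{r-1}/n$, and therefore $h_q\le L^{2q}m^{-\eps}\le m^{-\eps/2}$.

For a cell $V$, let $\widehat X_s|V$ be the most likely value of $X_s|V$ given $O_{s,1},\dots,O_{s,q}$. The error probability of such a guess is at most the conditional entropy. So it is at most $m^{-\eps/2}$ for a uniformly random cell.

Now fix a starting cell $V$. Because of the shift $U_s$, the cell $P_s^-(V)$ is uniform and independent of $X_s$, of its masks and of the earlier steps. So the probability that $\widehat X_s$ is wrong on $P_s^-(V)$ for at least $e$ values of $s$ is at most $(Lm^{-\eps/2})^e\le m^{-7}$.

\emph{Step 3: hashing.}
An \emph{itinerary} moves the subcells of $V$ through $L$ steps. At step $s$ it applies $\tau^{U_s}$, and then a tree isomorphism from the current cell onto a cell in the window prescribed by the action of $X_s$ on windows. We require this isomorphism to agree with $\widehat X_s$ for all but at most $e$ values of $s$. There are at most $(3Lm^42^{\ell^2})^e$ itineraries. By Step 2, the true motion is one of them with probability at least $1-m^{-7}$. Neither the true motion of subcells nor the set of itineraries depends on the functions $f_{s,j}$.

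Each subcell of $V$ contains exactly one integer $z$ of the final answer. Since $0\le P(z)<2^{d_1}$, equation \eqref{eq:cocycle} gives
\[
\Big|z-\sum_jn_jW_j\Big|\le L(m\ell+1)N+2^{d_1}<W/2,
\]
where the $n_j$ are integers with
\[
|n_j|\le L,\qquad n_j\equiv\sum_sf_{s,j}(P_s^+(z))\pmod2.
\]
The inequality determines the $n_j$, by uniqueness of balanced expansions in base $2L+1$. So we know $2e$ parities for each of the $\ell^2$ subcells of $V$. The rule chooses an itinerary that reproduces all of them, if there is one, and outputs its sequence of cells.

Suppose that an itinerary is in the wrong cell after step $s$. That cell and the true one lie in the same window. So the values of the $f_{s,j}$ on the true cell are independent of all other values entering the comparison. The itinerary therefore reproduces the parities with probability $2^{-2e\ell^2}$. Summing over itineraries gives at most $(3Lm^4)^e2^{-e\ell^2}\le m^{-7}$.
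\end{proof}

\section{Products of packets}\label{sec:products}

Take independent packets $\Pi_1,\dots,\Pi_M$. Let $\widetilde\Pi_s$ be $\Pi_s$ or $b\Pi_sb$, according to a fair coin. Let $\Delta$ be the power of two in $[kLN,2kLN)$. For $1\le s<M$ put
\[
\Delta_s=\max(4R,\Delta B^j),
\]
where $B^j$ is the largest power of $B$ dividing $s$. Let $\delta_s$ be a uniform element of $\{0,\dots,\Delta_s-1\}$ multiplied by a uniform sign. The coins and the $\delta_s$ are added to the seed. Define
\[
Y_j=\widetilde\Pi_{B^j}\tau^{\delta_{B^j-1}}\cdots\widetilde\Pi_2\tau^{\delta_1}\widetilde\Pi_1,\qquad Y=Y_k,\qquad N'=LMN.
\]
Since $\sum_s\Delta_s\le M(4R+k\Delta)$ and $k\Delta=O(mLN)$, Lemma \ref{lem:packet} gives
\begin{equation}\label{eq:cost}
|Y|\le\big(\operatorname{cost}(\cX)+m^{1+o(1)}\big)N'.
\end{equation}

\subsection{Drift and collisions}
A \emph{run} at level $j$ is a product of consecutive factors $\widetilde\Pi_{s+1}\tau^{\delta_s}$ of $Y_j$, or of consecutive factors $\widetilde\Pi_s^{-1}\tau^{-\delta_s}$ of $Y_j^{-1}$.

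\begin{lem}\label{lem:run}
Let $g$ be a run at level $j$, where $k/2\le j\le k$. For $x\in\ZZ_2\setminus\ZZ$ and $\lambda\ge1/5$,
\[
\PP\big(|u_g(x)|\ge\lambda\Delta B^j\big)\le2\exp(-\lambda^2B/60).
\]
\end{lem}
\begin{proof}
At a fixed point $x$, the factor $\widetilde\Pi_{s+1}\tau^{\delta_s}$ has drift $\delta_s+u_{\widetilde\Pi_{s+1}}(x+\delta_s)$. The first term has mean zero, and $x+\delta_s$ is uniform modulo $4R$. We have $u_{b\Pi b}(x)=-u_\Pi(-x)$. By Lemma \ref{lem:affine}(ii), the classes modulo $4R$ without lamps therefore contribute zero to the mean of the second term. The other classes contribute at most $t_0R/4R$ in absolute value. The same holds for the inverse factors.

By \eqref{eq:cocycle}, $u_g(x)$ is thus a martingale with increments bounded by $3\Delta_s$, plus a term of size at most $B^jt_0=o(\Delta B^j)$. Since $R/\Delta=m^{O(1)}$ and $j\ge k/2$,
\[
\sum_{s<B^j}\Delta_s^2\le16R^2B^j+\sum_{i<j}B^{j-i}\Delta^2B^{2i}\le3\Delta^2B^{2j-1}.
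\]
The claim follows from Azuma's inequality.
\end{proof}

\begin{lem}\label{lem:invariants}
With probability $\Omega(\ell^{-2})$ we have both $\|Y\|\le m\ell N'$ and $|S(Y)|\le N'/\ell^2$.
\end{lem}
\begin{proof}
We always have $\|Y\|\le2^{O(m)}$. By Lemma \ref{lem:affine}(iv), $\|Y\|$ is then attained on a fixed set of $2^{O(m)}$ points. Apply Lemma \ref{lem:run} at each of them with $\lambda=m\ell/4k$, and allow $R$ for the first packet. This shows that the first inequality fails with probability $2^{-\Omega(m\ell^2)}$.

Note that $N'/\ell^2=Mt$. Put $t_j=\EE|S(Y_j)|$. By Markov's inequality it suffices to prove
\begin{equation}\label{eq:lamps}
t_k\le(1-\Omega(\ell^{-2}))Mt.
\end{equation}
We may assume that $t_k\ge Mt/2$. Since $t_{j+1}\le Bt_j$, this gives $t_j\ge B^jt/2$ for all $j$.

Let $k/2\le j<k$. Every lamp of $Y_j$ is the pull-back of a lamp of one of its packets, by a run that is independent of that packet. The packets have at most $2B^jt$ lamps in expectation, all in $[-R,R]$. By Lemma \ref{lem:run} with $\lambda=1/5$, each pull-back leaves $[-\Delta B^j/4,\Delta B^j/4]$ with probability at most $1/8$. So $Y_j$ has at least $B^jt/4$ lamps in this interval in expectation. The same holds for $Y_j^{-1}$.

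Now $Y_{j+1}$ consists of $B$ independent copies of $Y_j$, separated by translations with $\Delta_s=\Delta B^j$. Group the copies into $B/2$ consecutive pairs $Y'\tau^\delta Y''$. A lamp $\eta'$ of $Y'$ and a lamp $\eta''$ of $Y''^{-1}$ give the same point in \eqref{eq:cocycle} when $\delta=\eta'-\eta''$. For lamps in the above interval, this has probability at least $1/(2\Delta B^j)$. Each coincidence lowers the number of lamps by at least one. Hence
\[
t_{j+1}\le\frac B2\Big(2t_j-\frac{(B^jt/4)^2}{2\Delta B^j}\Big),
\qquad\text{that is,}\qquad
\frac{t_{j+1}}{B^{j+1}}\le\frac{t_j}{B^j}-\frac{t^2}{64\Delta}.
\]
There are at least $k/3$ such values of $j$, and $t/\Delta\ge1/(2k\ell^2)$. So $t_k/M\le t_0-t/(384\ell^2)$. Together with Lemma \ref{lem:packet}(iv), this proves \eqref{eq:lamps}.
\end{proof}

\subsection{Reading the answers}

\begin{lem}\label{lem:read}
There is a rule that guesses the answers to the queries of $\Pi_s$ from the seed, the packets $\Pi_1,\dots,\Pi_{s-1}$, and the action of $Y$ on $\ZZ/N'$. For each query and each integer $|z|<2^{D-1}$, the rule is wrong about whether $z$ is in the answer with probability $2^{-\Omega(\ell^2)}$.
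\end{lem}
\begin{proof}
Cancel the known factors from $Y$ and, if necessary, conjugate by $b$. We obtain the action on $\ZZ/N'$ of $\Psi\Pi$, where $\Pi=\Pi_s$. Here $\Psi$ is independent of $\Pi$ and is distributed as $\widetilde\Pi_M\tau^{\delta_{M-1}}\cdots\widetilde\Pi_{s+1}\tau^{\delta_s}$.

Put $N''=N'/2^c$, which is larger than $4R$. By Lemma \ref{lem:parity} we know the product of $\Phi_{\Psi\Pi}$ over every class modulo $N''$. For an integer $x\in[-R,R]$, the product over the class of $x$ equals $\Phi_\Pi(x)$, unless $\Pi(x)$ is congruent modulo $N''$ to a lamp of $\Psi$. In the latter case call $x$ \emph{spoiled}.

Call a track \emph{lit} if this product is non-trivial for one of its integers in $[-R,R]$. The rule declares $z$ to be in the answer to a query if the track $(z,y)$ is lit for more than half of the $\ell^2$ slots $y$ of that query. By Lemma \ref{lem:packet}(ii), it can err only if at least half of these tracks contain a spoiled point.

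Condition on $P$ and put
\[
\Lambda=(P(z)+2^D\ZZ)\cap[-2R,2R].
\]
Then $|\Lambda|=O(Q)$. Let $\Lambda^*$ be the set of points of $\Lambda$ that are congruent modulo $N''$ to a lamp of $\Psi$. If $x$ is a spoiled point of the track $(z,y)$, then $\Pi(x)\in\Lambda^*$ and $\Pi(x)\equiv P(z)\pm2^Dy$ modulo $2^{D_1}$. So $y$ lies in a set of size at most $|\Lambda^*|$ that depends only on $P$ and $\Psi$, and not on the choice of slots in $\Pi$. When $|\Lambda^*|\le Q/100$, the error probability is therefore at most $2^{\ell^2}100^{-\ell^2/2}=5^{-\ell^2}$.

It remains to bound $|\Lambda^*|$, which we do by Khas'minskii's argument for occupation times. Follow $\Lambda$ through the factors of $\Psi$. Let $\zeta_n$ count the points that, just before $\widetilde\Pi_n$, are congruent modulo $N''$ to one of its lamps. Then $|\Lambda^*|\le\sum_{n>s}\zeta_n$. The points stay in one class modulo $2^D$ and stay distinct modulo $N''$. So $\zeta_n\le Q/\ell^2$ by Lemma \ref{lem:packet}(iii).

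Let $s\le n_0<n$ and condition on all factors up to and including $\widetilde\Pi_{n_0}$. Some index $i\in[n_0,n)$ has $\Delta_i\ge\Delta(n-n_0)/B$. Given the other factors, a point reaches a specified class modulo $N''$ for just one residue of $\delta_i$ modulo $N''$. That residue has probability at most $1/\Delta_i+1/N''$. So the conditional expectation of $\sum_{n>n_0}\zeta_n$ is at most
\[
|\Lambda|\,t_0\sum_{n=n_0+1}^M\Big(\frac{B}{\Delta(n-n_0)}+\frac1{N''}\Big)
=O\Big(Q\,\frac{LN}{\ell^2}\Big(\frac k\Delta+\frac M{N''}\Big)\Big)=O(Q/\ell^2).
\]
Hence there is $A=O(Q/\ell^2)$ such that, whatever the past, the remaining sum exceeds $A$ with probability at most $1/2$. Restart each time the sum has grown by more than $A$. Each such stretch contributes at most $A+Q/\ell^2$, so a total above $Q/100$ needs $\Omega(\ell^2)$ completed stretches. This has probability $2^{-\Omega(\ell^2)}$.
\end{proof}

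\begin{proof}[Proof of Proposition \ref{prop:step}]
The element $Y$ is a function of the seed and of a uniform tuple in $\cX^{LM}$. Define the \emph{advice} to consist of:
\begin{enumerate}
\item the actions on windows of all $LM$ entries of the tuple;
\item the triples (packet, query, integer) on which the rule of Lemma \ref{lem:read} errs, when it is given the true earlier packets;
\item the pairs (packet, cell) on which the rule of Lemma \ref{lem:decode} errs, when it is given the true answers, each with its correct path.
\end{enumerate}
The seed, the advice and the action of $Y$ on $\ZZ/N'$ determine the tuple. Indeed, suppose that the first $s-1$ packets are known. Lemma \ref{lem:read} and item (ii) give the answers for $\Pi_s$. Lemma \ref{lem:decode} and items (i) and (iii) then give all its paths, and hence its $L$ entries.

Item (i) takes at most $LM2^{d_0}\le N'/m^4$ bits. Each packet has at most $L\ell^22^D\le m^2N$ pairs (query, integer), and it has $N$ cells. So the lists (ii) and (iii) have at most $m^{-6}MN$ entries in expectation. With probability at least $1-1/m$ they have at most $m^{-5}MN$ entries. Each entry takes $O(mL)$ bits, so in that event the advice takes one of at most $2^{N'/m^3}$ values.

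By Lemma \ref{lem:invariants}, with probability at least $1/m$ this event holds together with $\|Y\|\le m\ell N'$ and $|S(Y)|\le N'/\ell^2$. Fix a seed for which all three hold for at least $|\cX|^{LM}/m$ tuples. Any one action on $\ZZ/N'$ arises from at most $2^{N'/m^3}$ of these tuples. Keep one tuple for each action that arises, and let $\cX'$ be the set of corresponding elements $Y$. Then
\[
LM\log|\cX|-\log m-N'/m^3\le\log|\cX'|\le LM\log|\cX|\le m^{-\eps}N'.
\]
So $\cX'$ is an $N'$-code whose rate is smaller than that of $\cX$ by at most $m^{-2}$. Its cost is bounded by \eqref{eq:cost}.
\end{proof}

\end{document}
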